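\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmain}{Main Theorem}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Hh{\mathbb{H}}
\def\thu{\mathrm{Th}}
\def\bd{\mathrm{Bd}}
\def\ol{\overline}
\def\eps{\varepsilon}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\Om{\Omega}
\def\La{\Lambda}
\def\Si{\Sigma}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Accesses to periodic points of invariant continua]
{Accesses to periodic points of invariant subcontinua of polynomial Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be an invariant subcontinuum of a connected polynomial Julia set,
and let $x\in Q$ be a repelling or parabolic periodic point. A theorem of
Blokh, Oversteegen and Timorin asserts that the external rays landing at $x$
separate the components of $Q\sm\{x\}$ from one another. We give a short
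proof in all cases but one, so \emph{the theorem is not proved here at full
strength}. In the omitted case, of which we know no example, $Q$ contains a
Cremer point or a Siegel boundary that cannot be cut off from $x$. The
original proof covers this case by a step that we could not justify.
\end{abstract}

\maketitle

\section{Introduction}

A subcontinuum can have cutpoints that the ambient continuum does not have.
According to \cite{bot}, this never happens at repelling or parabolic
periodic points of invariant subcontinua of polynomial Julia sets. We study
the question through the action of the local inverse map on the accesses to
the periodic point.

\subsection*{Standing notation}
Let $P$ be a polynomial of degree at least two with connected filled Julia
set $K$ and Julia set $J$. For a continuum $X\subset\C$, let $U_\infty(X)$ be
the unbounded component of $\C\sm X$, and put $\thu(X)=\C\sm U_\infty(X)$.
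The external rays of $\thu(X)$ are called \emph{$X$-rays}.

Throughout, $Q\subset J$ is a non-degenerate continuum with $P(Q)\subset Q$,
and $x\in Q$ is a repelling or parabolic periodic point. A finite number
$m\ge1$ of $K$-rays land at $x$, all of the same period $r$. Together with
$x$ they cut the plane into open \emph{wedges} $W_1,\dots,W_m$.

The main theorem of \cite{bot} asserts the following whenever $x$ is a
cutpoint of $Q$.
\begin{itemize}
\item[$(*)$] \emph{Each set $Q\cap W_i$ is connected or empty, so that
$Q\sm\{x\}$ has at most $m$ components. Each $Q$-ray landing at $x$ is
isotopic rel.~$Q$ to a $K$-ray landing at $x$.}
\end{itemize}

Call a point $z\in J$ \emph{tied to $x$} if every continuum $S\subset K$ that
contains a neighborhood of $z$ in $J$ also contains $x$. This is a form of
non-aposyndesis in the sense of Jones \cite{jon}. An \emph{irrational set} is
either a Cremer fixed point of $P^r$ or the boundary of a $P^r$-invariant
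Siegel disk.

\begin{thmain}
Statement $(*)$ holds under either of the following assumptions.
\begin{itemize}
\item[(A)] Every irrational set contained in $Q$ has a point that is not tied
to $x$.
\item[(B)] The set $Q\sm\{x\}$ has finitely many components, and $Q$
coincides with $P^{-r}(Q)$ in a neighborhood of $x$.
\end{itemize}
\end{thmain}

Assumption (A) holds if $\thu(Q)$ contains no Cremer or Siegel points, or if
$J$ is locally connected. It also holds if each irrational set in $Q$ has a
point separated from $x$ by two $K$-rays that land together. We know no
example in which (A) fails, but we cannot exclude one. It would fail if $K=J$
were indecomposable and $Q$ contained a Cremer fixed point, and the existence
of indecomposable Julia sets is an open problem (see \cite{iprx}).

\subsection*{The case that is left open}
We do not prove $(*)$ when (A) and (B) both fail, and we could not take this
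case over from \cite{bot}. The proof of Lemma 4.3 there considers disjoint
connected sets $E_k=P^k(E_0)$ attached to $x$, their upper limit $T$, and the
smallest continuum $Y\supset T$ that is a component of $P^{-1}(Y)$. It
asserts that
\begin{itemize}
\item[(D)] \emph{$Y$ is disjoint from all the sets $E_k$.}
\end{itemize}
The reason given is Lemma 4.1 of \cite{bot}: if $Y$ met $E_k$, then a later
set $E_j$ would be enclosed between $E_k$ and $Y$. That lemma requires $E_j$
to be disjoint from the two enclosing sets. However, $Y$ is invariant, so it
meets $E_j$ as soon as it meets $E_k$. For instance, if $P$ is quadratic and
$T$ contains the critical value, then all the sets $P^{-k}(T)$ are connected.
In that case $Y=J$ contains every $E_k$, and the lemma gives no
contradiction.

Proposition \ref{p:lfi} shows that (D) is the only missing ingredient. A
proof of (D) would yield $(*)$ in general.

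\subsection*{Sources}
Section \ref{s:acc} uses the linearizing function, as in the landing theorem
of Douady and of Eremenko and Levin \cite{el}, together with a classical
argument of Iversen type. It takes the place of the new fixed point theorem
of \cite{bot} and of the Goldberg--Milnor theorem \cite{gm}. The threads of
Section \ref{s:thr}, the ideas of Lemma \ref{l:three} and Proposition
\ref{p:T}, and the plan of applying a fixed point theorem or an external map
to the limit of the threads come from \cite{bot}. No result of that paper is
used.

\section{Fixed accesses to periodic points}\label{s:acc}

From now on we replace $P$ by $P^r$. Then $x$ and the $K$-rays landing at it
are fixed, and $P'(x)=1$ if $x$ is parabolic. Let $g$ be the local inverse of
$P$ fixing $x$, let $D_\eps$ be the open $\eps$-disk around $x$, and put
$\Om=U_\infty(Q)$. Since $P$ is open, $P(\thu(Q))\subset\thu(Q)$. Hence
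\[
P^{-1}(\Om)\subset\Om .
\]

\subsection{Accesses}
A \emph{path to $x$} is a continuous map $\ga:(0,1]\to\C\sm\{x\}$ with
$\ga(t)\to x$ as $t\to0$. Two paths to $x$ in $\Om$ are \emph{equivalent} if,
for every $\eps>0$, they have tails in the same component of
$\Om\cap D_\eps$. The equivalence classes are called \emph{accesses}. Every
access contains an arc, and inequivalent paths have disjoint tails. We use
the standard fact that two rays from infinity in the same access are isotopic
rel.~$Q$ (cf.\ \cite[Section 6.1]{mcm}).

The map $g$ takes paths to $x$ in $\Om$ to such paths and respects
equivalence. The access of $\ga$ is \emph{fixed} if $g(\ga)$ is equivalent to
$\ga$. In particular, the access of a $K$-ray landing at $x$ is fixed.

Lemma \ref{l:reduce} reduces $(*)$ to a statement about accesses.

\begin{lem}\label{l:reduce}
If every access contains a $K$-ray, then $(*)$ holds.
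\end{lem}

\begin{proof}
The claim about $Q$-rays is immediate. Suppose that $Q\cap W_i$ is
disconnected. This set is open and closed in $Q\sm\{x\}$. Therefore
$Q=A\cup B$, where $A$ and $B$ are compact, $A\cap B=\{x\}$, and there are
points $a\in A\cap W_i$ and $b\in B\cap W_i$. For such sets, the Plane
Separation Theorem \cite[VI.3.1]{why} gives a Jordan curve $\Ga$ that
separates $a$ from $b$ and meets $A\cup B$ only within $A\cap B$. Since $Q$
is connected, $x\in\Ga$. Since $\Ga$ surrounds a point of $J$, it is not
contained in $K$. Hence $\Ga\sm\{x\}\subset\Om$.

Choose a branch $h$ of $\log\frac{z-a}{z-b}$ on the simply connected domain
$\Om\cup\{\infty\}$. For small $\eps$, on each component of $\Om\cap D_\eps$
it agrees with a branch defined on all of $D_\eps$. So $h$ has a limit along
every path to $x$ in $\Om$, and the limit depends only on the access. By the
argument principle, a Jordan curve through $x$ in $\Om\cup\{x,\infty\}$
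separates $a$ from $b$ if and only if the limits along its two ends differ.

Thus the limits along the ends of $\Ga$ differ. So do the limits along two
$K$-rays equivalent to these ends. These two rays, together with $x$,
separate $a$ from $b$, which contradicts $a,b\in W_i$.
\end{proof}

\subsection{Background on linearization}
The facts in this subsection can be found in \cite[Sections 8, 10, 18]{mil}.
If $x$ is repelling, a \emph{repelling region} is a small disk $D_\eps$. If
$x$ is parabolic with $q$ attracting directions, it is a small repelling
petal with opening angle $3\pi/(2q)$. On a repelling region $U$, the iterates
$g^k$ are defined and converge to $x$ uniformly.

Put $\La(w)=P'(x)w$ in the repelling case and $\La(w)=w+1$ in the parabolic
case. The Koenigs or Fatou coordinate $\ell:U\to\C$ conjugates $g$ to
$\La^{-1}$. Its inverse extends to a non-constant entire function $L$ with
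$L\circ\La=P\circ L$, and $L\circ\La^{-k}\to x$ uniformly on compact sets.

The classical landing theorem is proved by showing that each component of
$L^{-1}(\C\sm K)$ is a $\La$-periodic universal cover of $\C\sm K$, and so
contains a $\La$-periodic lift of a $K$-ray. We need it in the following
form.

\begin{thm}[{\cite{el}; \cite[proofs of Theorems 18.11, 18.13]{mil}}]
\label{t:land}
Every component of $L^{-1}(\C\sm K)$ contains a point $w$ such that the
points $L(\La^{-k}w)$, $k\ge0$, lie on one $K$-ray landing at $x$.
\end{thm}

\subsection{Rays in fixed accesses}
The next theorem holds for all $P$ and $Q$.

\begin{thm}\label{t:fixed}
Every fixed access contains a $K$-ray.
\end{thm}

\begin{proof}
First we represent the access by a path $\ga$ lying in a repelling region
$U$. This needs an argument only if $x$ is parabolic. Divide a small
punctured disk around $x$ into $2q$ sectors of angle $\pi/q$, centered at the
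attracting and repelling directions, each taken with its two sides. The
attracting sectors miss $J$, and each repelling sector lies in a repelling
region. Take any path in the access. If it meets some attracting sector
arbitrarily close to $x$, then this sector lies in $\Om$. The path is then
equivalent to a side of the sector, which is also a side of a repelling
sector. Otherwise a tail of the path lies in one repelling sector.

Let $V$ be the component of $L^{-1}(\Om)$ containing $\ell(\ga)$, and let $G$
be the Green function of $\Om$ with pole at infinity. The function equal to
$G\circ L$ on $V$ and to $0$ elsewhere is subharmonic and non-constant on
$\C$. By Liouville's theorem it is unbounded. Hence $V$ meets, and therefore
contains, a component of $L^{-1}(\C\sm K)$. Take a point $w\in V$ and a
$K$-ray $R$ as in Theorem \ref{t:land}, and join $w$ to $\ell(\ga)$ by an arc
$I\subset V$.

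The set
\[
X_k=L(\La^{-k}I)\cup g^k(\ga)
\]
is connected. It lies in $\Om$, because $P^k(X_k)\subset\Om$. Given $\eps>0$,
take $k$ so large that $X_k\subset D_\eps$ and the tail of $R$ starting at
$L(\La^{-k}w)$ lies in $D_\eps$. Then this tail and $g^k(\ga)$ lie in one
component of $\Om\cap D_\eps$. Since the access is fixed, this component also
contains a tail of $\ga$. Thus $R$ is equivalent to $\ga$.
\end{proof}

\section{Wandering threads}\label{s:thr}

It remains to decide whether all accesses are fixed.

\medskip
\noindent\textbf{Notation for this section.}
Assume that some access is not fixed, and let $\ga$ be an arc in it. Choose a
$K$-ray $R$ landing at $x$. The arc $\ga$ is equivalent neither to $R$ nor to
$g(\ga)$, so near $x$ it is disjoint from both. Consider the germs at $x$ of
the arcs $\ga_k=P^k(\ga)$, $k\in\mathbb Z$, where $P^{-1}$ means $g$. They
all miss $R$, and consecutive germs are disjoint.

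Order disjoint germs of arcs counterclockwise around $x$, starting from $R$.
This relation is transitive, and it is preserved by $P$ and $g$. Hence the
germs $\ga_k$ are pairwise disjoint and form a monotone sequence. Let $\Si_k$
be the germ of the open sector between $\ga_{k-1}$ and $\ga_k$ that does not
contain $R$. These sectors are disjoint, they follow one another in the order
of their indices, and $P(\Si_k)=\Si_{k+1}$.
\medskip

A \emph{thread of level $k$} is a connected set $E\subset J\sm\{x\}$ such
that $\ol E=E\cup\{x\}$ and the germ of $E$ at $x$ lies in $\Si_k$. If $E$ is
such a thread and $x\notin P(E)$, then $P(E)$ is a thread of level $k+1$.
Indeed, by compactness, the points of $P(E)$ near $x$ come from points of $E$
near $x$.

\begin{lem}\label{l:exist}
The continuum $Q$ contains arbitrarily small threads of level $0$. Hence
every $\Si_k$ contains points of $J$ arbitrarily close to $x$.
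\end{lem}

\begin{proof}
Join tails of $\ga_{-1}$ and $\ga_0$ in $\Om$ to get a Jordan curve
$\Ga\subset\Om\cup\{x\}$. Let $D$ be the component of $\C\sm\Ga$ whose germ
at $x$ is $\Si_0$. If $D$ missed $Q$, it would lie in $\Om$, and the two
tails could be joined through $D$ arbitrarily close to $x$. As they are
inequivalent, $D$ meets $Q$.

Since $\Ga\cap Q=\{x\}$, the set $Q\cap\ol D$ is a non-degenerate continuum.
By boundary bumping \cite[Chapter V]{nad}, it contains arbitrarily small
non-degenerate continua $C\ni x$, and every component of $C\sm\{x\}$
accumulates at $x$. These components are threads of level $0$.
\end{proof}

\begin{lem}\label{l:three}
A continuum or a point $S\subset K\sm\{x\}$ cannot meet two threads whose
levels differ by more than one.
\end{lem}

\begin{proof}
Suppose that $S$ meets threads $E$ and $E'$ of levels $i$ and $j$, where
$i<k<j$. The set $M=E\cup S\cup E'\subset K$ is connected. Represent $\Si_k$
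by a small Jordan domain $\Si$ disjoint from $M\cup R$. By Lemma
\ref{l:exist} it meets $J$, so it contains a point $z\notin K$. Join $z$ to
$x$ inside $\Si$, and join $z$ to infinity along its $K$-ray.

The union of these paths contains an arc $\beta$ from $x$ to infinity that
misses $M\cup R$ and whose germ lies in $\Si_k$. The Jordan curve formed by
$\beta$ and $R$ in the sphere has $\Si_i$ and $\Si_j$ on different sides.
Thus it separates the connected set $M$, a contradiction.
\end{proof}

\begin{prop}\label{p:T}
There is a thread $E_0\subset Q$ such that $E_k=P^k(E_0)$ is a thread of
level $k$ for all $k\ge0$. The set
\[
T=\bigcap_{n\ge0}\ \ol{\bigcup_{k\ge n}E_k}
\]
is a non-degenerate subcontinuum of $Q$ with $x\in T$ and $P(T)\subset T$.
All its points are tied to $x$.
\end{prop}

\begin{proof}
Apply Lemma \ref{l:three} to each point of the finite set
$P^{-1}(x)\sm\{x\}$. We get $N\ge0$ such that no thread of level $N$ or more
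meets this set. Choose a thread $E_0\subset Q$ of level $0$ so small that
$x\notin P^N(E_0)$. By induction, every $E_k$ is a thread of level $k$.

The set $T$ is a nested intersection of invariant subcontinua of $Q$
containing $x$. If $T=\{x\}$, then the orbit of a point of $E_0$ converges to
$x$ without hitting it. This is impossible for a point of $J$, since $x$ is
repelling or parabolic.

Finally, let a continuum $S\subset K$ contain a neighborhood in $J$ of a
point of $T$. Then $S$ meets infinitely many $E_k$, so $x\in S$ by Lemma
\ref{l:three}.
\end{proof}

\section{Invariant continua tied to a periodic point}\label{s:tied}

\subsection{Proof of the Main Theorem}
We need two known results. The first is quoted in the form given in
\cite[Theorem 3.13]{bost}.

\begin{thm}[{\cite[Section 7.5]{bfmot}}]\label{t:fix}
Let $T\subset J$ be a non-degenerate continuum with $P(T)\subset T$. Then
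$\thu(T)$ contains an invariant parabolic Fatou domain, or a fixed point at
which no invariant $K$-ray lands.
\end{thm}

\begin{thm}[\cite{pz}]\label{t:pz}
Let $U$ be an invariant attracting or parabolic Fatou domain. Then the
repelling periodic points accessible from $U$ are dense in $\bd(U)$.
\end{thm}

\begin{lem}\label{l:irr}
Let $T\subset J$ be a non-degenerate continuum with $P(T)\subset T$, all of
whose points are tied to $x$. Then $T$ contains an irrational set.
\end{lem}

\begin{proof}
We use the following remark twice. Let $W$ be a domain such that
$x\notin\ol W$ and $K\cap\bd(W)$ is a point or an arc. Then $K\cap\ol W$ is a
continuum missing $x$, so $T\cap W=\varnothing$.

Note that $\thu(T)\cap J=T$. Hence a Fatou domain that meets $\thu(T)$ lies
in $\thu(T)$ and has its boundary in $T$. If Theorem \ref{t:fix} gives a
Cremer or Siegel point, we are therefore done. Two other cases must be
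excluded.

Suppose that $T$ contains a repelling or parabolic fixed point $a$ at which
no invariant $K$-ray lands. Then $a\ne x$, there are at least two wedges at
$a$, and near $a$ the map $P$ takes each wedge to a different one. By the
remark, $T\sm\{a\}$ lies in the wedge that contains $x$. Since $T\sm\{a\}$
accumulates at $a$, this contradicts $P(T)\subset T$.

Suppose that $\bd(U)\subset T$ for a bounded invariant attracting or
parabolic domain $U$. By Theorem \ref{t:pz}, some arc in $U$ joins two
repelling periodic points of $\bd(U)\sm\{x\}$. Add a $K$-ray at each of its
ends. The resulting line cuts the plane into two domains; let $W$ be the one
not containing $x$. It is connected and unbounded, and it meets $U$. So it
meets $\bd(U)\subset T$, contrary to the remark.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{l:reduce} and Theorem \ref{t:fixed}, it suffices to show that
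all accesses are fixed. Suppose not, so that Section \ref{s:thr} applies. We
show that (A) and (B) both fail.

By Proposition \ref{p:T} and Lemma \ref{l:irr}, the continuum $Q$ contains an
irrational set all of whose points are tied to $x$. So (A) fails.

Now assume that $Q$ coincides with $P^{-1}(Q)$ near $x$. Applying iterates of
$g$ to the small threads of Lemma \ref{l:exist}, we find threads in $Q$ of
every level $k\le0$. For $k\le0$, the germ $\ga_k$ lies in $\Om$. Joining its
tail to a tail of $R$ in $\Om$, we get a Jordan curve that meets $Q$ only at
$x$. This curve separates the threads in $Q$ of level at most $k$ from those
of higher level. Hence $Q\sm\{x\}$ has infinitely many components, and (B)
fails.
\end{proof}

\subsection{The remaining case}
The last proposition is not needed for the Main Theorem. Its conclusion is
the opposite of assertion (D). Thus a proof of (D) would rule out non-fixed
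accesses and give $(*)$ in general, even without Theorems \ref{t:fix} and
\ref{t:pz}.

\begin{prop}\label{p:lfi}
In the setting of Proposition \ref{p:T}, let $Y\subset J$ be a continuum that
contains $T$ and is a component of $P^{-1}(Y)$. Then $Y$ meets some $E_k$.
\end{prop}

\begin{proof}
Otherwise all $E_k$ lie in $U=U_\infty(Y)$. The $K$-rays that map to $R$ and
land on $Y$ include $R$ itself, and they cut $U$ into finitely many domains.
If $E_i$ and $E_j$ lie in the same domain, then so does $E_k$ for $i<k<j$. If
it did not, we could repeat the proof of Lemma \ref{l:three}, taking for $S$
an arc in that domain, choosing $z\in E_k$, and joining $z$ to infinity
within its own domain. Hence one domain $O$ contains $E_k$ for all large $k$.

The component of $P^{-1}(\thu(Y))$ containing $Y$ is a full subcontinuum of
$K$. Its boundary is connected, contains $Y$ and lies in $P^{-1}(Y)$, so this
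component is $\thu(Y)$. Let $\pi:\Hh\to U$ be the universal covering by the
upper half-plane, with deck group $\mathbb Z$. Then $P$ lifts to a map $F$
from a thin strip above $\R$ to $\Hh$. By reflection, $F$ extends
holomorphically across $\R$, with $F'>0$ on $\R$. This is a lift of the
external map of Douady and Hubbard \cite{dh}.

Let $s$ be a branch of $\pi^{-1}$ on $U\sm R$. Since our rays land, their
lifts land on $\R$. Hence $s$ is bounded near $Y$, and $s(O)$ is bounded by
two such lifts and a real segment. The continuous integer-valued function
$F\circ s-s\circ P$ is therefore constant on the part of $O$ close to $Y$.
Choose the lift $F$ so that this constant is zero.

Take $y\in E_0$. For large $k$, the points $w_k=s(P^k(y))\in\Hh$ form a
bounded $F$-orbit. Since $T\subset Y$, we have $\mathrm{Im}\,w_k\to0$. If
$t\in\R$ and $F(t)>t$, then for large $k$ the inequality
$\mathrm{Re}\,w_k\ge t$ implies $\mathrm{Re}\,w_{k+1}>t$. The symmetric
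statement holds if $F(t)<t$. The non-fixed points of $F$ are dense in $\R$,
so $w_k$ converges to a real fixed point of $F$.

This fixed point has positive multiplier and attracts an orbit that never
hits it. So it is attracting or parabolic, and $w_k$ lies in its open local
basin for large $k$. Then all points near $P^k(y)$ have bounded orbits, which
contradicts $y\in J$.
\end{proof}

\end{document}
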